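\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,booktabs,array}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cfin}{c_{00}}
\allowdisplaybreaks[1]

\title[Hardy inequalities on lattices with Dirichlet faces]{Hardy inequalities on lattices with Dirichlet faces:\\ the complete equality region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all lattices $\Z^{N-k}\times\N^k$, with Dirichlet conditions on $k\geq1$ coordinate faces, whose sharp inverse-square Hardy coefficient equals that of the corresponding Euclidean cone. The two coefficients agree if and only if $N+k\leq5$. In particular, the lattice half-space keeps the continuous coefficient exactly through dimension four. This answers a question of Lizama and contains his theorem on the dimensional transition for $k=N$. In the equality range, a rational edge field gives the sharp inequality with an explicit inverse-fourth-power remainder. Outside that range, a theta-function formula for the defect of the critical profile proves strict inequality, and the discrete infimum is attained by a positive function of finite energy.
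\end{abstract}

\maketitle

\section{Introduction}

A Hardy inequality on a cone has a lattice version, in which the gradient is replaced by nearest-neighbour differences. Slowly varying test functions show that the best lattice coefficient cannot exceed the continuous one. Whether it is smaller depends on the lattice near the vertex of the cone, where scaling gives no information.

Two cases of this question were settled recently. On the punctured lattice the coefficients agree in dimensions three to eight and differ in all higher dimensions \cite{AlpayEarly,Alpay,LizamaEarly,LizamaFull}. When every coordinate is required to be positive, Lizama \cite{LizamaPositive} proved that they agree only in dimensions one and two. These are the ends of a family in which $k$ of the $N$ coordinates are positive. He asked for the set of all pairs $(N,k)$ with equality \cite[Section~7.1]{LizamaPositive}, and later showed that it contains no pair with $N\geq9$ \cite{LizamaProduct}. In this paper we determine that set.

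\subsection{The problem and its classification}

Let $\N=\{1,2,\ldots\}$, let $1\leq k\leq N$, and put $\Lambda=\Z^{N-k}\times\N^k$. Functions on $\Lambda$ are set equal to zero on $\Z^N\setminus\Lambda$. For $u$ in the space $\cfin(\Lambda)$ of finitely supported functions, define
\[
 \E(u)=\sum_{n\in\Z^N}\sum_{j=1}^N|u(n+e_j)-u(n)|^2,
 \qquad
 \D(u)=\sum_{n\in\Lambda}\frac{|u(n)|^2}{|n|^2}.
\]
The form $\E$ belongs to the Dirichlet Laplacian
\[
 (Lu)(n)=2Nu(n)-\sum_{j=1}^N\bigl(u(n+e_j)+u(n-e_j)\bigr),\qquad n\in\Lambda .
\]
The numbers to be compared are
\begin{equation}\label{eq:constants}
 C_{N,k}=\inf_{0\neq u\in\cfin(\Lambda)}\frac{\E(u)}{\D(u)}
 \qquad\text{and}\qquad
 A_{N,k}=\frac{(N+2k-2)^2}{4}.
\end{equation}
The second is the sharp Hardy coefficient of $\R^{N-k}\times(0,\infty)^k$, found by Su and Yang \cite{SuYang}.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq N$. Then
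\[
 C_{N,k}=A_{N,k}\quad\text{if }N+k\leq5,
 \qquad\qquad
 C_{N,k}<A_{N,k}\quad\text{if }N+k\geq6 .
\]
\end{theorem}

The diagonal $k=N$ is the classification in \cite[Theorem~1.1]{LizamaPositive}, of which we obtain a different proof. Off the diagonal there are exactly four cases of equality:
\[
 C_{2,1}=1,\qquad C_{3,1}=\frac94,\qquad C_{4,1}=4,\qquad C_{3,2}=\frac{25}4 .
\]
Together with the results for the punctured lattice, which is the case $k=0$, this decides the comparison for the whole family.

The answer cannot be read from the continuous coefficient. The pairs $(7,0)$, $(5,1)$ and $(3,2)$ all have $A_{N,k}=25/4$. Equality holds for the first and the third, and fails for the second.

\subsection{The mechanism and its variational meaning}

The two ranges are also distinguished by the existence of a minimizer. Let $\dot H^1(\Lambda)$ be the completion of $\cfin(\Lambda)$ in the norm $\E^{1/2}$. The classical discrete Hardy inequality \cite{HLP}, applied in the last coordinate, gives $C_{N,k}\geq1/4$. Hence $\dot H^1(\Lambda)$ is a space of functions on which $\D$ is continuous.

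\begin{theorem}\label{thm:dichotomy}
If $N+k\leq5$, then
\begin{equation}\label{eq:remainder}
 \E(u)\geq A_{N,k}\sum_{n\in\Lambda}\frac{|u(n)|^2}{|n|^2}
      +\frac1{100}\sum_{n\in\Lambda}\frac{|u(n)|^2}{|n|^4}
 \qquad(u\in\dot H^1(\Lambda)),
\end{equation}
so the quotient $\E/\D$ has no minimizer. If $N+k\geq6$, it has a strictly positive minimizer in $\dot H^1(\Lambda)$, and $L-A_{N,k}|n|^{-2}$ has a negative eigenvalue on $\ell^2(\Lambda)$.
\end{theorem}

For strict inequality we test with the critical profile of the continuous problem. Up to a positive factor, its limiting energy defect is at most
\[
 1+\frac{2}{N+2k}-J,
\]
where $J$ is the integral of a positive combination of theta series. Adding an unconstrained coordinate lowers the explicit term and can only raise $J$. It is therefore enough to estimate $J$ along the border of the strict range. The lattice $\Z^2\times\N^2$ lies very close to the threshold, and there we also alter the profile at five points.

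For equality we complete a square on each edge. The edge factors are chosen so that the contribution of the $j$th direction has a lower bound which is affine in $n_j^2$ and is accurate enough to keep the critical coefficient. This reduces the inequality to functions of the radius and a short list of vertices.

\subsection{Related work and contribution}

On the punctured lattice, Gupta \cite{Gupta} showed that the sharp coefficient is of order $N$. Its leading term $2N$ was found in \cite{GuptaAsymptotic,HuangYe}. Lizama \cite{LizamaProduct} determined the leading behaviour of $C_{N,k}$ as $N\to\infty$, uniformly in $k$, and proved $C_{N,k}<A_{N,k}$ for $N\geq9$ by product trial functions, leaving mixed cases in lower dimensions open. That result and \cite{LizamaPositive} are the closest predecessors of Theorem~\ref{thm:main}. The argument of \cite{LizamaPositive} passes through the sine transform, and its attainment statement concerns the transformed problem. We work on the lattice throughout. The optimization of the weight itself, as in \cite{KPP}, is a different problem.

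Both halves of our proof build on methods developed for $k=0$. From Alpay \cite{AlpayEarly,Alpay} we take reciprocal edge fields of quadratic rational type, affine minorants in $n_j^2$, and local corrections near the origin. Shifted radial variables occur in \cite{AlpayEarly,LizamaEarly}. We add a choice of field whose quartic Taylor coefficient vanishes, which yields one minorant valid for all parameters (Lemma~\ref{lem:affine}), and we use different shifts in the two kinds of direction. The total defect of the critical profile, its study through theta functions, and its comparison between consecutive dimensions come from Lizama \cite{LizamaFull}. Proposition~\ref{prop:identity} gives a formula of this kind in the presence of Dirichlet faces, with a positivity property that allows one-sided numerical bounds. The dyadic sums used for those bounds are a standard approximation of powers by exponentials; see \cite{BeylkinMonzon}.

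Section~\ref{sec:weighted} removes the boundary by a harmonic factor. Section~\ref{sec:defect} computes the defect, and Section~\ref{sec:strict} proves strict inequality. Section~\ref{sec:equality} treats the equality range, and Section~\ref{sec:attainment} proves attainment.

\section{A weighted formulation}\label{sec:weighted}

We use the abbreviations
\[
 m=N-k,\qquad d=N+2k=m+3k,\qquad \beta=\frac{d-2}{4},\qquad A=A_{N,k}=4\beta^2 .
\]
The directions $j\leq m$ are called free and receive the index $\nu_j=1$. The others are called constrained and receive the index $\nu_j=3$. Thus $\sum_j\nu_j=d$. Put
\[
 \rho(n)=|n|^2,\qquad h(n)=n_{m+1}\cdots n_N ,
\]
and write $n\sim n'$ when $n,n'\in\Lambda$ are nearest neighbours. The function $h$ is affine in each variable and vanishes on the faces, so
\begin{equation}\label{eq:harmonic}
 \sum_{n'\sim n}h(n')=2Nh(n)\qquad(n\in\Lambda).
\end{equation}
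For real $f$ on $\Lambda$ with $\D(hf)<\infty$, define
\[
 \E_h(f)=\sum_{\{n,n'\}}h(n)h(n')\bigl(f(n)-f(n')\bigr)^2,
 \qquad
 \Q(f)=\E_h(f)-A\,\D(hf),
\]
where the sum runs over the unoriented edges of $\Lambda$. The first lemma supplies upper bounds for $C_{N,k}$.

\begin{lemma}\label{lem:test}
Let $f\geq0$ tend to zero at infinity, with $\D(hf)<\infty$. Then $\E_h(f)\geq C_{N,k}\D(hf)$. In particular, $\Q(f)<0$ implies $C_{N,k}<A$.
\end{lemma}

\begin{proof}
By \eqref{eq:harmonic}, every function $f$ satisfies
\begin{equation}\label{eq:conjugation}
 h(n)\,L(hf)(n)=\sum_{n'\sim n}h(n)h(n')\bigl(f(n)-f(n')\bigr).
\end{equation}
Hence $\E(hf)=\E_h(f)$ when $f$ has finite support. In general, $f_\varepsilon=(f-\varepsilon)_+$ has finite support, and $C_{N,k}\D(hf_\varepsilon)\leq\E_h(f_\varepsilon)\leq\E_h(f)$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

Lower bounds come from the following weighted form of \cite[Proposition~3.3]{Alpay}.

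\begin{lemma}\label{lem:edge}
Suppose that $\alpha(n,n')>0$ and $\alpha(n,n')\alpha(n',n)=1$ whenever $n\sim n'$. Then $\E(u)\geq\sum_{n}W(n)|u(n)|^2$ for all $u\in\cfin(\Lambda)$, where
\begin{equation}\label{eq:W}
 W(n)=\sum_{n'\sim n}\frac{h(n')}{h(n)}\bigl(1-\alpha(n,n')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\E(u)\geq2N\sum_n|u(n)|^2-2\sum_{\{n,n'\}}|u(n)u(n')|$. On each edge apply $2|u(n)u(n')|\leq t|u(n)|^2+t^{-1}|u(n')|^2$ with $t=\alpha(n,n')h(n')/h(n)$. Reversing the edge inverts $t$, so \eqref{eq:harmonic} gives the claim.
\end{proof}

\section{The critical profile and its total defect}\label{sec:defect}

The critical profile is $h\rho^{-\beta}$. We approach it through $h\rho^{-s}$ with $s>\beta$, and separate the coordinates by writing $\rho^{-s}$ as a mixture of Gaussians.

\subsection{One-dimensional theta series}

For $s>0$, let $\langle\cdot\rangle_s$ denote the average over $\xi\in(-1,1)$ with probability density proportional to $(1-\xi^2)^{s-1}$. In terms of rising factorials,
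\begin{equation}\label{eq:moments}
 \langle\xi^{2j}\rangle_s=\frac{(1/2)_j}{(s+1/2)_j},
 \qquad
 \langle(1-\xi^2)^{j}\rangle_s=\frac{(s)_j}{(s+1/2)_j}.
\end{equation}
Define
\begin{equation}\label{eq:psi}
\begin{split}
 \psi_s(z)&=\bigl\langle(1-\xi^2)z\sinh z-2\cosh z+2\cosh\xi z\bigr\rangle_s\\
 &=2\sum_{j\geq2}\left[\frac{2sj}{2s+1}-1+\frac{(1/2)_j}{(s+1/2)_j}\right]\frac{z^{2j}}{(2j)!}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:psi}
The coefficients in \eqref{eq:psi} are nonnegative and nondecreasing in $s$. Moreover, $\psi_s(z)=z^4\int_{-1}^1e^{-zy}\dd\varpi_s(y)$ for a positive measure $\varpi_s$.
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:psi} is the average of $j(1-\xi^2)-1+\xi^{2j}$, which is a nonnegative decreasing function of $\xi^2\in[0,1]$. Increasing $s$ multiplies the density by a decreasing function of $\xi^2$. By Chebyshev's integral inequality the average does not decrease.

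For $0\leq\xi\leq1$, the function averaged in \eqref{eq:psi} equals
\[
 2z\int_\xi^1(t\sinh z-\sinh tz)\dd t
 =2z\int_\xi^1t\int_t^1\frac{\partial}{\partial w}\frac{\sinh wz}{w}\dd w\dd t .
\]
The second assertion follows from
\[
 \frac{\partial}{\partial w}\frac{\sinh wz}{w}
 =\frac{z^3}{4w^2}\int_{-w}^w(w^2-y^2)e^{-zy}\dd y .\qedhere
\]
\end{proof}

For $T>0$ and $x\in\Z$, put $\mu_x=x^2+x+\frac12$ and $z_x=(x+\frac12)T$. The data of the two kinds of direction are
\begin{align*}
 \theta_1(T)&=\sum_{x\in\Z}e^{-Tx^2},&\omega_1(x)&=2,&\gamma_1&=\sqrt\pi,\\
 \theta_3(T)&=\sum_{x\geq1}x^2e^{-Tx^2},&\omega_3(x)&=x(x+1),&\gamma_3&=\sqrt\pi/4 .
\end{align*}
For $x\geq0$, the number $\omega_\nu(x)$ is the total weight of the edges of a coordinate line on which the absolute value of the coordinate passes from $x$ to $x+1$. For $\nu\in\{1,3\}$ set
\begin{equation}\label{eq:zeta-eta}
 \zeta_\nu(T)=\frac{T^{\nu/2}}{\gamma_\nu}\theta_\nu(T),
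 \qquad
 \eta_{\nu,s}(T)=\frac{T^{\nu/2-2}}{\gamma_\nu}\sum_{x\geq0}\omega_\nu(x)e^{-T\mu_x}\psi_s(z_x).
\end{equation}
Poisson summation gives $\zeta_1(T)=\sum_{j\in\Z}e^{-\pi^2j^2/T}\geq1$. It also shows that $\zeta_\nu(T)\to1$ as $T\downarrow0$; Lemma~\ref{lem:small} gives a quantitative form. Finally, let $\gamma=\gamma_1^m\gamma_3^k$ and
\begin{equation}\label{eq:Y}
 Y_s=m\,\eta_{1,s}\,\zeta_1^{m-1}\zeta_3^{k}+k\,\eta_{3,s}\,\zeta_1^{m}\zeta_3^{k-1},
 \qquad
 J(m,k)=\int_0^\infty Y_\beta(T)\dd T .
\end{equation}
By Lemma~\ref{lem:psi}, $Y_s$ is nonnegative and nondecreasing in $s$. Note that the first argument of $J$ is the number of free directions.

\subsection{An identity for the energy of a power}

The energy of $\rho^{-s}$ is an explicit multiple of its Hardy mass minus a positive term.

\begin{proposition}\label{prop:identity}
For $s>\beta$,
\begin{align}
 \D(h\rho^{-s})&=\frac{\gamma}{\Gamma(2s+1)}\int_0^\infty T^{2(s-\beta)-1}\zeta_1^m\zeta_3^k\dd T<\infty,\label{eq:mass}\\
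 \E_h(\rho^{-s})&=\frac{2ds^2}{2s+1}\,\D(h\rho^{-s})
   -\frac{\gamma}{\Gamma(2s)}\int_0^\infty T^{2(s-\beta)}Y_s\dd T .\label{eq:energy}
\end{align}
\end{proposition}

\begin{proof}
We use $\rho^{-p}=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-t\rho}\dd t$. With $p=2s+1$ this gives \eqref{eq:mass}, because $\sum_nh^2e^{-T\rho}=\theta_1^m\theta_3^k$ and $d/2=2\beta+1$. The integral converges at infinity since $k\geq1$.

For the energy, apply the formula with $p=s$ to both factors of each squared difference, with variables $t$ and $t'$. All integrands are nonnegative, so sums and integrals may be interchanged. Substitute $t=T(1+\xi)/2$ and $t'=T(1-\xi)/2$. Then $\Gamma(s)^{-2}(tt')^{s-1}\dd t\dd t'$ becomes the product of $\Gamma(2s)^{-1}T^{2s-1}\dd T$ and the probability measure defining $\langle\cdot\rangle_s$. Also
\[
 \bigl(e^{-tx^2}-e^{-t(x+1)^2}\bigr)\bigl(e^{-t'x^2}-e^{-t'(x+1)^2}\bigr)
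 =2e^{-T\mu_x}(\cosh z_x-\cosh\xi z_x).
\]
Write $S_\nu(\xi)=2\sum_{x\geq0}\omega_\nu(x)e^{-T\mu_x}\cosh\xi z_x$. The sum over the edges parallel to $e_j$ factorizes, and we obtain
\begin{equation}\label{eq:factorized}
 \E_h(\rho^{-s})=\frac1{\Gamma(2s)}\int_0^\infty T^{2s-1}
 \sum_{j=1}^N\bigl\langle S_{\nu_j}(1)-S_{\nu_j}(\xi)\bigr\rangle_s\prod_{i\neq j}\theta_{\nu_i}\dd T .
\end{equation}

Summation by parts gives
\[
 \sum_{x\geq0}\omega_\nu(x)(2x+1)\bigl(e^{-Tx^2}-e^{-T(x+1)^2}\bigr)=2\nu\theta_\nu .
\]
For $\nu=3$ this uses $x(x+1)(2x+1)-(x-1)x(2x-1)=6x^2$. Equivalently, $\sum_{x\geq0}\omega_\nu(x)e^{-T\mu_x}z_x\sinh z_x=\nu T\theta_\nu/2$. Since $\langle1-\xi^2\rangle_s=2s/(2s+1)$, the definition of $\psi_s$ yields
\begin{equation}\label{eq:one-direction}
 \bigl\langle S_\nu(1)-S_\nu(\xi)\bigr\rangle_s
 =\frac{s\nu T}{2s+1}\,\theta_\nu-\gamma_\nu T^{2-\nu/2}\eta_{\nu,s} .
\end{equation}
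Insert this in \eqref{eq:factorized}. Because $\sum_j\nu_j=d$, the first terms add up to $2ds^2(2s+1)^{-1}\D(h\rho^{-s})$, which is finite. The second terms give the integral in \eqref{eq:energy}.
\end{proof}

\begin{corollary}\label{cor:criterion}
One always has $C_{N,k}\leq A$, and
\begin{equation}\label{eq:defect}
 \limsup_{s\downarrow\beta}\Q(\rho^{-s})
 \leq\frac{\gamma}{\Gamma(2\beta)}\left(1+\frac2d-J(m,k)\right).
\end{equation}
Thus $J(m,k)>1+2/d$ implies $C_{N,k}<A$. Moreover, $J(m+1,k)\geq J(m,k)$.
\end{corollary}

\begin{proof}
The function $2ds^2/(2s+1)$ has value $A$ and derivative $(d^2-4)/d$ at $s=\beta$. By Lemma~\ref{lem:test} and \eqref{eq:energy} it bounds $C_{N,k}$ from above for $s>\beta$. Hence $C_{N,k}\leq A$.

Since $\zeta_\nu\to1$ at zero, \eqref{eq:mass} gives
\[
 \lim_{s\downarrow\beta}(s-\beta)\D(h\rho^{-s})=\frac{\gamma}{2\Gamma(2\beta+1)}=\frac{\gamma}{(d-2)\Gamma(2\beta)} .
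\]
Multiplying by $(d^2-4)/d$ produces the term $1+2/d$ in \eqref{eq:defect}. The term $J(m,k)$ comes from $Y_s\geq Y_\beta$ and Fatou's lemma. The criterion then follows from Lemma~\ref{lem:test}.

Replacing $m$ by $m+1$ increases $\beta$, adds a nonnegative term to \eqref{eq:Y}, and multiplies the other terms by $\zeta_1\geq1$. None of these changes decreases the integrand of $J$.
\end{proof}

\section{Strict inequality beyond the transition}\label{sec:strict}

We need lower bounds for $J(4,1)$, $J(2,2)$, and $J(0,k)$ with $k\geq3$. The representation in Lemma~\ref{lem:psi} lets us obtain them from the values of the integrand at powers of two.

\subsection{Reduction to dyadic values}

\begin{lemma}\label{lem:dyadic}
Let $0<s\leq\beta$ and $\Sigma_s=\sum_{l\in\Z}2^lY_s(2^l)$. Then
\[
 J(m,k)\geq\frac{\log2}{1.0125}\,\Sigma_s\quad\text{if }d\leq8,
 \qquad
 J(m,k)\geq\frac{\log2}{1.08}\,\Sigma_s\quad\text{if }d\leq18 .
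\]
\end{lemma}

\begin{proof}
For $x\geq0$ and $|y|\leq1$ we have $\mu_x+y(x+\frac12)\geq x^2$. By Lemma~\ref{lem:psi}, the function $T^{-\nu/2-2}\eta_{\nu,s}$ is therefore the Laplace transform of a positive measure on $[0,\infty)$. So is $T^{-\nu/2}\zeta_\nu$. For $\nu=3$ both measures are carried by $[1,\infty)$. Taking products, we get
\[
 TY_s(T)=T^q\int_{[1,\infty)}e^{-Ty}\dd\varpi(y),\qquad q=\frac d2+3,
\]
with $\varpi\geq0$. Put $\tau=2\pi/\log2$. Poisson summation in the variable $\log T$ gives
\[
 \log2\sum_{l\in\Z}(2^ly)^qe^{-2^ly}=\sum_{j\in\Z}\Gamma(q+ij\tau)y^{-ij\tau}
 \leq(1+\varepsilon_q)\Gamma(q),
\]
where $\varepsilon_q=2\sum_{j\geq1}|\Gamma(q+ij\tau)|/\Gamma(q)$. Integration against $y^{-q}\dd\varpi(y)$ yields
\[
 \Sigma_s\log2\leq(1+\varepsilon_q)\int_0^\infty Y_s\dd T\leq(1+\varepsilon_q)J(m,k).
\]

The product formula $|\Gamma(q+it)/\Gamma(q)|^2=\prod_{l\geq0}(1+t^2/(q+l)^2)^{-1}$ shows that $\varepsilon_q$ increases with $q$. It remains to bound $\varepsilon_7$ and $\varepsilon_{12}$. For integer $q$,
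\[
 \frac{|\Gamma(q+it)|^2}{\Gamma(q)^2}=\frac{\pi t}{\sinh\pi t}\prod_{l=1}^{q-1}\left(1+\frac{t^2}{l^2}\right).
\]
At $t=\tau=9.06472\ldots$, the square root of this expression is less than $0.0062$ for $q=7$ and less than $0.039$ for $q=12$. In both cases the ratio of consecutive terms of $\varepsilon_q$ is at most $2^{q-1/2}e^{-\pi\tau/2}<0.002$. Hence $\varepsilon_7<0.0125$ and $\varepsilon_{12}<0.08$.
\end{proof}

Small values of $T$ are controlled by the leading terms of the theta series.

\begin{lemma}\label{lem:small}
Let $v=(1-\xi^2)/4$. For $0<T\leq1$ and $\nu\in\{1,3\}$,
\[
 |\zeta_\nu(T)-1|\leq0.003\,T^8,
 \qquad
 \eta_{\nu,s}(T)\geq(2\nu-1)\langle v^2\rangle_s-\frac{3\nu-2}{3}\langle v^3\rangle_sT-0.012\,T^6 .
\]
\end{lemma}

\begin{proof}
Put $a=(1+\xi)/2$ and $\widetilde S_\nu=T^{\nu/2}S_\nu/(2\gamma_\nu)$. The symmetry $x\mapsto-1-x$ gives
\[
 S_\nu(\xi)=e^{-Tv}\sum_{x\in\Z}\omega_\nu(x)e^{-T(x+a)^2}.
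\]
In particular $\widetilde S_\nu(1)=\zeta_\nu$. Since $x(x+1)=(x+a)^2-\xi(x+a)-v$, Poisson summation yields
\begin{align*}
 \widetilde S_1(\xi)&=e^{-Tv}\sum_{j\in\Z}e^{2\pi ija-\pi^2j^2/T},\\
 \widetilde S_3(\xi)&=e^{-Tv}\sum_{j\in\Z}\left(1-2Tv-\frac{2\pi^2j^2}{T}+2\pi i\xi j\right)e^{2\pi ija-\pi^2j^2/T}.
\end{align*}
In either line, the terms with $j\neq0$ have total modulus at most
\[
 2\sum_{j\geq1}\left(1+2\pi j+\frac{2\pi^2j^2}{T}\right)e^{-\pi^2j^2/T}\leq0.003\,T^8 .
\]
Indeed, the left side is less than $0.003$ at $T=1$, and its quotient by $T^8$ increases on $(0,1]$ because $\pi^2>9$. Taking $\xi=1$ proves the first assertion.

Identity \eqref{eq:one-direction} can be written as $T^2\eta_{\nu,s}=2\langle(\nu Tv-1)\zeta_\nu+\widetilde S_\nu(\xi)\rangle_s$. As $|\nu Tv-1|\leq1$, it follows that $T^2\eta_{\nu,s}\geq2\langle\phi_\nu(Tv)\rangle_s-0.012\,T^8$, where
\[
 \phi_\nu(y)=\nu y-1+e^{-y}\bigl(1-(\nu-1)y\bigr)=\sum_{j\geq2}(-1)^j\frac{1+(\nu-1)j}{j!}\,y^j .
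\]
For $0\leq y\leq1/4$ the terms decrease in modulus, so the first two give a lower bound.
\end{proof}

Table~\ref{tab:theta} collects the values we use. Its first row follows from Lemma~\ref{lem:small}. Here $T$, $T^2$ and $T^7$ have sums $1$, $1/3$ and $1/127$ over the dyadic $T\leq1/2$, and \eqref{eq:moments} gives
\[
 \langle v^2\rangle_{5/4}=\frac{45}{1232},\quad
 \langle v^3\rangle_{5/4}=\frac{39}{4928},\qquad
 \langle v^2\rangle_{3/2}=\frac5{128},\quad
 \langle v^3\rangle_{3/2}=\frac{35}{4096}.
\]
The other rows come from \eqref{eq:psi} and \eqref{eq:zeta-eta}. These series have nonnegative terms, so every truncation is a lower bound. The terms with $|x|\leq4$ and $j\leq20$ suffice.

\begin{table}[ht]
\caption{Lower bounds. In the first row, the last four entries bound the sums over $T=\frac12,\frac14,\frac18,\ldots$}\label{tab:theta}
\begin{tabular}{ccccccc}
\toprule
$T$&$\zeta_1$&$\zeta_3$&$T\eta_{1,5/4}$&$T\eta_{3,5/4}$&$T\eta_{1,3/2}$&$T\eta_{3,3/2}$\\
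\midrule
$\leq1/2$&0.9999&0.9999&0.0355&0.1763&0.0380&0.1885\\
1&1.0001&0.9980&0.0338&0.1677&0.0361&0.1792\\
2&1.0143&0.8724&0.0542&0.3153&0.0579&0.3365\\
4&1.1697&0.3306&0.0915&0.2100&0.0977&0.2234\\
8&1.5968&0.0171&0.2541&0.0143&0.2709&0.0151\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The border of the strict range}

\begin{proposition}\label{prop:J}
One has $J(4,1)>1.3$, $J(2,2)>1.234$, and $J(0,k)>1+2/(3k)$ for every $k\geq3$.
\end{proposition}

\begin{proof}
We insert Table~\ref{tab:theta} in \eqref{eq:Y}, row by row, and apply Lemma~\ref{lem:dyadic} with $\log2>0.693$.

For $(m,k)=(4,1)$ we have $d=7$, $\beta=5/4$ and
\[
 \Sigma_{5/4}\geq0.3181+0.3027+0.5310+0.5867+0.1637>1.902 .
\]
Thus $J(4,1)>0.693\cdot1.902/1.0125>1.3$.

For $(m,k)=(2,2)$ we have $d=8$, $\beta=3/2$ and
\[
 \Sigma_{3/2}\geq0.4528+0.4296+0.6934+0.2270+0.0015>1.804 .
\]
Thus $J(2,2)>0.693\cdot1.804/1.0125>1.234$.

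Let $m=0$ and $k\geq3$, so that $\beta>3/2$. Then
\begin{align*}
 \Sigma_{3/2}\geq k\bigl(&0.1885\cdot0.9999^{k-1}+0.1792\cdot0.998^{k-1}\\
 &+0.3365\cdot0.8724^{k-1}+0.2234\cdot0.3306^{k-1}\bigr).
\end{align*}
The bracket exceeds $0.647$ for $k=3$ and $0.53$ for $4\leq k\leq6$. In these cases $d\leq18$ and $\Sigma_{3/2}>1.94$, so $J(0,k)>1.24>11/9\geq1+2/(3k)$.

For $k\geq7$ we integrate over $(0,1)$ only. There Lemma~\ref{lem:small} gives $\eta_{3,3/2}\geq0.163$ and $\zeta_3\geq1-0.003\,T$. Therefore
\[
 J(0,k)\geq\frac{0.163}{0.003}\bigl(1-0.997^k\bigr)\geq\frac{0.163}{0.003}\bigl(1-0.997^7\bigr)>1.13>1+\frac2{3k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $N+k\geq6$]
The condition is $m+2k\geq6$. We combine Proposition~\ref{prop:J} with the monotonicity of $J$ in $m$:
\begin{align*}
 J(m,1)&>1.3>9/7\geq1+2/d&&(m\geq4),\\
 J(m,2)&>1.234>11/9\geq1+2/d&&(m\geq3),\\
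 J(m,k)&>1+2/(3k)\geq1+2/d&&(m\geq0,\ k\geq3).
\end{align*}
Corollary~\ref{cor:criterion} settles all these cases.

Only $\Lambda=\Z^2\times\N^2$ remains. Here $A=9$, $\beta=3/2$ and $\gamma/\Gamma(2\beta)=\pi^2/32$, so \eqref{eq:defect} gives
\[
 \limsup_{s\downarrow3/2}\Q(\rho^{-s})\leq\frac{\pi^2}{32}(1.25-1.234)<0.005 .
\]
Let $n_0=(0,0,1,1)$, let $B=\{n_0\pm e_1,n_0\pm e_2\}$, and put $\varphi=(4\cdot\mathbf1_{\{n_0\}}+\mathbf1_B)/80$. We have $h=1$ on the support of $\varphi$, and
\[
 \Q(\varphi)=\E(\varphi)-9\D(\varphi)=\frac{16(8-\frac92)+4(8-3)-32}{6400}<0.0069 .
\]
By \eqref{eq:conjugation},
\[
 \Q(\rho^{-s}-\varphi)=\Q(\rho^{-s})-2\sum_n\varphi(n)R_s(n)+\Q(\varphi),
 \qquad R_s=\Bigl(L-\frac9\rho\Bigr)(h\rho^{-s}).
\]
Each value $R_s(n)$ is continuous in $s$. Listing the neighbours of $n_0$ and of $n\in B$, we find
\begin{align*}
 R_{3/2}(n_0)&=\tfrac72\cdot2^{-3/2}-4\cdot3^{-3/2}-4\cdot5^{-3/2}>0.1098,\\
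 R_{3/2}(n)&=5\cdot3^{-3/2}-2^{-3/2}-2\cdot4^{-3/2}-5\cdot6^{-3/2}>0.0184 .
\end{align*}
Hence $2\sum\varphi R_{3/2}>0.0128$, and
\[
 \limsup_{s\downarrow3/2}\Q(\rho^{-s}-\varphi)<0.005-0.0128+0.0069<0 .
\]
For $s$ close to $3/2$ the function $\rho^{-s}-\varphi$ is positive. Lemma~\ref{lem:test} gives $C_{4,2}<9$.
\end{proof}

\section{The exact values below the transition}\label{sec:equality}

We now construct edge factors for Lemma~\ref{lem:edge}. The first two subsections apply to every pair $(N,k)$. The restriction $N+k\leq5$ enters only in the third.

\subsection{A rational edge field}

Put
\[
 c=\frac{\beta(\beta+1)}2,\qquad P=1+\frac\beta2,\qquad
 \lambda=\frac{(\beta+1)(\beta+2)}{2\beta+3},
\]
and, for $r>0$ and $\delta\in\R$,
\begin{equation}\label{eq:g}
 G(r,\delta)=r^2+P\delta\Bigl(r+\frac{\lambda\delta}2\Bigr),
 \qquad
 g(r,\delta)=\frac{\beta\delta(r+\delta/2)}{G(r,\delta)} .
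\end{equation}
The quadratic form $G$ is positive definite because $P<2\lambda$. Expansion gives
\begin{equation}\label{eq:reciprocal}
 1-g(r,\delta)=\frac{G(r+\delta,-\delta)}{G(r,\delta)} .
\end{equation}
Fix $\sigma\in[0,1)$. For $n'=n\pm e_j$ in $\Lambda$, define
\begin{equation}\label{eq:field}
 \alpha(n,n')=
 \begin{cases}
 1-g\bigl(\rho(n),\,\rho(n')-\rho(n)\bigr),&j\leq m,\\
 1-g\bigl(\rho(n)-\sigma,\,\rho(n')-\rho(n)\bigr),&j>m.
 \end{cases}
\end{equation}
By \eqref{eq:reciprocal}, these factors satisfy the hypotheses of Lemma~\ref{lem:edge}. Writing $\rho=\rho(n)$, we see that the weight \eqref{eq:W} is
\begin{equation}\label{eq:W-explicit}
 W(n)=\sum_{j\leq m}w_1(\rho,|n_j|)+\sum_{j>m}w_3(\rho-\sigma,n_j),
\end{equation}
where
\begin{align*}
 w_1(r,x)&=g(r,1+2x)+g(r,1-2x),\\
 w_3(r,x)&=\Bigl(1+\frac1x\Bigr)g(r,1+2x)+\Bigl(1-\frac1x\Bigr)g(r,1-2x).
\end{align*}

The value of $\lambda$ was chosen to make the next estimate possible.

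\begin{lemma}\label{lem:affine}
Let $r>0$, and let $x$ be an integer with $x\geq0$ if $\nu=1$ and $x\geq1$ if $\nu=3$. Then $w_\nu(r,x)\geq a_\nu(r)-b_\nu(r)x^2$, where
\[
 a_\nu(r)=\frac{2\nu\beta}{r}-c\,\frac{(4\nu-2)r+\nu\lambda}{r^2(r+\lambda)},
 \qquad
 b_\nu(r)=\frac{c\,(4r-\nu\lambda)^2}{2r^3(r+\lambda)} .
\]
\end{lemma}

\begin{proof}
The relations $P\beta-c=\beta/2$ and $\lambda(P\beta+c)=2Pc$ give an exact expansion with no quartic term:
\begin{equation}\label{eq:division}
 g(r,\delta)=\frac{\beta\delta}{r}-\frac{c\delta^2}{r^2}+\frac{c\lambda\delta^3}{2r^3}
 -\frac{Pc\lambda^2}{4r^3}\,\frac{\delta^5}{G(r,\delta)} .
\end{equation}
Put $y=x^2$, $\delta_\pm=1\pm2x$ and $G_\pm=G(r,\delta_\pm)$. Let $\kappa_\pm=1$ if $\nu=1$, and $\kappa_\pm=1\pm1/x$ if $\nu=3$. The first three moments are affine in $y$:
\begin{equation}\label{eq:three-moments}
 \sum_\pm\kappa_\pm\delta_\pm=2\nu,\quad
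 \sum_\pm\kappa_\pm\delta_\pm^2=8y+4\nu-2,\quad
 \sum_\pm\kappa_\pm\delta_\pm^3=(8\nu+16)y+6\nu-4 .
\end{equation}
We claim that
\begin{equation}\label{eq:fifth}
 \sum_\pm\frac{\kappa_\pm\delta_\pm^5}{G_\pm}\leq\frac{M}{P(r+\lambda)},
 \qquad M=2(\nu+4)^2y+12\nu-8 .
\end{equation}
If $x=0$, then $\nu=1$, $M=4$, and the claim follows from $G(r,1)\geq P(r+\lambda)/2$.

Let $x\geq1$ and $p_\pm=(\kappa_\pm|\delta_\pm|^5)^{1/2}$. Since $G_+-G_-=4Px(r+\lambda)>0$, the Cauchy--Schwarz inequality applied to $p_+=p_-+(p_+-p_-)$ gives
\[
 \frac{p_+^2}{G_+}-\frac{p_-^2}{G_-}\leq\frac{(p_+-p_-)^2}{4Px(r+\lambda)} .
\]
The left side is the sum in \eqref{eq:fifth}, so it suffices to prove $(p_+-p_-)^2\leq4xM$. For $\nu=1$ this is equivalent to $p_+p_-\geq2x(16y^2-10y+1)$. It holds because, for $y\geq1$,
\[
 (4y-1)^5-4y(16y^2-10y+1)^2=112y^3-80y^2+16y-1>0 .
\]
For $\nu=3$ it is equivalent to $xp_+p_-\geq32y^3-36y^2-6y+1$. The right side is negative at $y=1$, and for $y\geq4$,
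\[
 (y-1)(4y-1)^5-(32y^3-36y^2-6y+1)^2=9y(112y^3-144y^2+24y-1)>0 .
\]
This proves \eqref{eq:fifth}. Now \eqref{eq:division}--\eqref{eq:fifth} give
\[
 w_\nu\geq\frac{2\nu\beta}{r}-\frac{c(8y+4\nu-2)}{r^2}
 +\frac{c\lambda\bigl((4\nu+8)y+3\nu-2\bigr)}{r^3}-\frac{c\lambda^2M}{4r^3(r+\lambda)},
\]
and the right side equals $a_\nu(r)-b_\nu(r)y$.
\end{proof}

\subsection{Reduction to the radius}

Introduce the Laurent polynomials
\begin{align*}
 U(r)&=(r+\lambda)\left(\frac{12k\sigma}{\beta+1}\cdot\frac{r+\sigma}{r}-2m\right)
       -k(10r+3\lambda)\frac{(r+\sigma)^2}{r^2},\\
 \Pi_1(r)&=U(r)+12\lambda r-\frac{\lambda^2}2,\\
 \Pi_3(r)&=U(r)+8(r+\sigma)(r+\lambda)-\frac{(r+\sigma)^3(4r-3\lambda)^2}{2r^3}.
\end{align*}
The quadratic terms in $\Pi_3$ cancel, so only the powers $r^j$ with $-3\leq j\leq1$ occur.

\begin{lemma}\label{lem:radial}
Let $n\in\Lambda$, $\rho=\rho(n)$ and $r=\rho-\sigma$. Then
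\begin{equation}\label{eq:radial}
 \rho^2W(n)-A\rho\geq\frac{c}{r+\lambda}\min\{\Pi_1(r),\Pi_3(r)\}.
\end{equation}
If $m=0$, the minimum can be replaced by $\Pi_3(r)$.
\end{lemma}

\begin{proof}
Let $X=\sum_{j\leq m}n_j^2\in[0,\rho]$. By \eqref{eq:W-explicit} and Lemma~\ref{lem:affine},
\[
 W(n)\geq ma_1(\rho)+ka_3(r)-Xb_1(\rho)-(\rho-X)b_3(r).
\]
We have $\rho^2a_1(\rho)\geq2\beta\rho-2c$ and $\rho^2/r=\rho+\sigma\rho/r$. Together with $2d\beta-A=8c$, these give
\[
 \rho^2\bigl(ma_1(\rho)+ka_3(r)\bigr)-A\rho\geq8c\rho+\frac{c\,U(r)}{r+\lambda}.
\]
Furthermore,
\begin{align*}
 8c\rho-\rho^3b_1(\rho)&=12c\lambda-\frac{25c\lambda^2}{2(\rho+\lambda)}
   \geq c\,\frac{\Pi_1(r)-U(r)}{r+\lambda},\\
 8c\rho-\rho^3b_3(r)&=c\,\frac{\Pi_3(r)-U(r)}{r+\lambda}.
\end{align*}
Combine these two lines with the weights $X/\rho$ and $1-X/\rho$. When $m=0$, the first weight is zero.
\end{proof}

\subsection{The six lattices with equality}

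\begin{proposition}\label{prop:weights}
If $N+k\leq5$, there are edge factors as in Lemma~\ref{lem:edge} whose weight satisfies $W\geq A/\rho+1/(100\rho^2)$ on $\Lambda$.
\end{proposition}

\begin{proof}
The six lattices are listed in Table~\ref{tab:exterior}, each with a shift $\sigma$ and a cutoff $\rho_0$. We use the field \eqref{eq:field}. On $\Z^3\times\N$ we change it on the seven edges at $e_4=(0,0,0,1)$, by setting
\begin{equation}\label{eq:correction}
 \alpha(e_4,e_4\pm e_j)=\frac6{11}\quad(j=1,2,3),\qquad \alpha(e_4,2e_4)=\frac5{14},
\end{equation}
with the reciprocal values on the reversed edges. This changes $W$ only at vertices with $\rho\leq4$.

\begin{table}[ht]
\caption{Parameters, and coefficientwise lower bounds for $\Pi_\nu$.}\label{tab:exterior}
\small
\begin{tabular}{lccccl}
\toprule
$\Lambda$&$\beta$&$\lambda$&$\sigma$&$\rho_0$&Lower bound for $r>0$\\
\midrule
$\N$&$1/4$&$45/56$&$3/4$&4&$\Pi_3\geq1.27r+3.88-2.2r^{-2}-1.3r^{-3}$\\[3pt]
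$\Z\times\N$&$1/2$&$15/16$&$3/4$&4&$\Pi_1\geq5.25r-10.01-5.7r^{-1}-1.6r^{-2}$\\
&&&&&$\Pi_3\geq0.75r+3.91-3.6r^{-2}-1.7r^{-3}$\\[3pt]
$\Z^2\times\N$&$3/4$&$77/72$&$3/4$&5&$\Pi_1\geq3.97r-13.71-6.4r^{-1}-1.9r^{-2}$\\
&&&&&$\Pi_3\geq0.53r+3.51-5.1r^{-2}-2.2r^{-3}$\\[3pt]
$\Z^3\times\N$&$1$&$6/5$&$3/4$&8&$\Pi_1\geq2.9r-17.75-7r^{-1}-2.1r^{-2}$\\
&&&&&$\Pi_3\geq0.5r+2.59-0.7r^{-1}-6.9r^{-2}-2.8r^{-3}$\\[3pt]
$\N^2$&$1$&$6/5$&$3/4$&5&$\Pi_3\geq r-0.03-7.7r^{-1}-9r^{-2}-2.8r^{-3}$\\[3pt]
$\Z\times\N^2$&$5/4$&$117/88$&$4/5$&12&$\Pi_1\geq2.48r-25.35-16.5r^{-1}-5.2r^{-2}$\\
&&&&&$\Pi_3\geq0.32r-0.98-9.1r^{-1}-12.3r^{-2}-4.1r^{-3}$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Vertices with $\rho\geq\rho_0$.}
The last column of Table~\ref{tab:exterior} is obtained by expanding $\Pi_\nu$, rounding each coefficient down, and omitting the term in $r^{-1}$ when it is positive. Each listed function remains increasing after subtraction of $(r+2)/15$. At $r_0=\rho_0-\sigma$ each exceeds $0.9$, whereas $(r_0+2)/15\leq0.88$. Thus each is at least $(r+2)/15$ for $r\geq r_0$. Since $\lambda<2$ and $c\geq5/32$, Lemma~\ref{lem:radial} gives
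\[
 \rho^2W-A\rho\geq\frac c{15}\geq\frac1{96}\qquad(\rho\geq\rho_0).
\]

\emph{Vertices with $\rho<\rho_0$.}
The weight is invariant under sign changes of the free coordinates and under permutations of coordinates of the same kind. Table~\ref{tab:interior} lists one vertex from each remaining orbit. The values of $W$ are rational numbers, given by \eqref{eq:g} and \eqref{eq:W-explicit} with the change \eqref{eq:correction}. The three tightest cases are
\begin{align*}
 W(0,0,0,1)&=6\cdot\tfrac5{11}+2\cdot\tfrac9{14}=4.0129\ldots&&\text{on }\Z^3\times\N,\\
 W(0,0,1,1)&=4g(2,1)+g(2,3)-\tfrac56+2g(\tfrac54,3)=2.0094\ldots&&\text{on }\Z^3\times\N,\\
 W(0,1,1)&=2g(2,1)+4g(\tfrac65,3)=3.1309\ldots&&\text{on }\Z\times\N^2 .
\end{align*}
Every entry of the table is at least $A+1/100$. As $\rho\geq1$, the proof is complete.
\end{proof}

\begin{table}[ht]
\caption{Values of $\rho W$, rounded down, on the orbits with $\rho<\rho_0$. Each digit of a vertex is one coordinate, and a bar separates the free coordinates from the constrained ones.}\label{tab:interior}
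\small
\begin{tabular}{lcllll}
\toprule
$\Lambda$&$A$&\multicolumn{4}{l}{Vertex: value}\\
\midrule
$\N$&0.25&$(1)$: 0.52&&&\\[3pt]
$\Z\times\N$&1&$(0|1)$: 1.36&$(1|1)$: 1.33&&\\[3pt]
$\Z^2\times\N$&2.25&$(00|1)$: 2.46&$(01|1)$: 2.55&$(11|1)$: 2.58&$(00|2)$: 2.86\\[3pt]
$\Z^3\times\N$&4&$(000|1)$: 4.01&$(001|1)$: 4.01&$(011|1)$: 4.22&$(111|1)$: 4.27\\
&&$(002|1)$: 4.35&$(012|1)$: 4.24&$(112|1)$: 4.21&\\
&&$(000|2)$: 4.11&$(001|2)$: 4.38&$(011|2)$: 4.22&$(111|2)$: 4.19\\[3pt]
$\N^2$&4&$(11)$: 4.31&&&\\[3pt]
$\Z\times\N^2$&6.25&$(0|11)$: 6.26&$(1|11)$: 6.30&$(2|11)$: 6.41&$(3|11)$: 6.50\\
&&$(0|12)$: 6.78&$(1|12)$: 6.44&$(2|12)$: 6.32&\\
&&$(0|22)$: 6.30&$(1|22)$: 6.32&$(0|13)$: 6.55&$(1|13)$: 6.42\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $N+k\leq5$. Proposition~\ref{prop:weights} and Lemma~\ref{lem:edge} give $C_{N,k}\geq A$. Corollary~\ref{cor:criterion} gives $C_{N,k}\leq A$.
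\end{proof}

\section{Attainment and the negative eigenvalue}\label{sec:attainment}

In the strict range, the field \eqref{eq:field} still yields the continuous coefficient up to a compact error. This keeps minimizing sequences from escaping to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $N+k\leq5$, Proposition~\ref{prop:weights} and Lemma~\ref{lem:edge} prove \eqref{eq:remainder} on $\cfin(\Lambda)$. Both sides are continuous on $\dot H^1(\Lambda)$, so it holds there as well.

Let $N+k\geq6$ and take $\sigma=0$ in \eqref{eq:field}. The right side of \eqref{eq:radial} is bounded for $r\geq1$. Hence there is $K>0$ such that
\begin{equation}\label{eq:compact}
 \E(u)\geq A\,\D(u)-K\sum_{n}\frac{|u(n)|^2}{\rho(n)^2}\qquad(u\in\cfin(\Lambda)).
\end{equation}
Choose $u_j\in\cfin(\Lambda)$ with $\D(u_j)=1$ and $\E(u_j)\to C_{N,k}$. Replacing $u_j$ by $|u_j|$, we may assume $u_j\geq0$. A subsequence converges weakly in $\dot H^1(\Lambda)$, and therefore pointwise, to some $u\geq0$. The tails satisfy $\sum_{\rho>R}u_j^2\rho^{-2}\leq1/R$. Passing to the limit in \eqref{eq:compact} thus gives
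\[
 K\sum_nu(n)^2\rho(n)^{-2}\geq A-C_{N,k}>0,
\]
so $u\neq0$. The form $\E-C_{N,k}\D$ is bounded and nonnegative on $\dot H^1(\Lambda)$, hence weakly lower semicontinuous. It therefore vanishes at $u$, and $u$ is a minimizer. Its Euler--Lagrange equation is $Lu=C_{N,k}u/\rho$. At a zero of $u$, this equation forces $u$ to vanish at all neighbouring vertices. Since $\Lambda$ is connected, $u>0$ everywhere.

Finally, $L\geq0$ and multiplication by $1/\rho$ is compact on $\ell^2(\Lambda)$. By Weyl's theorem the negative spectrum of $L-A/\rho$ consists of eigenvalues. It is nonempty because $C_{N,k}<A$.
\end{proof}

\section{Further problems}

Theorem~\ref{thm:main} decides when the two coefficients agree, but it does not evaluate $C_{N,k}$ when they differ. In particular, we do not narrow the bounds $12<C_{3,3}<49/4$ of \cite{LizamaPositive}. Precise estimates for the gaps $A_{N,k}-C_{N,k}$ at the three pairs $(5,1)$, $(4,2)$ and $(3,3)$ on the line $N+k=6$ would be of interest.

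Lemmas~\ref{lem:test} and~\ref{lem:edge} use only a positive discrete harmonic function that vanishes on the boundary. They apply, for example, to the chamber $n_1<\cdots<n_N$ with the Vandermonde determinant. The later sections rely on the product structure of $h$, so the comparison on such chambers needs further ideas.

\end{document}
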